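# When is the normalized Nash blowup of a toric variety characteristic-free?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castillo, Duarte, Leyton-Álvarez and Liendo gave two sufficient conditions for the polyhedron defining the normalized Nash blowup of a toric variety to be independent of the characteristic. We give a necessary and sufficient condition in every dimension. In dimension three it says that the Hilbert basis lies on the sail. For the cone over an arbitrary lattice polytope it reduces to the vertex cones. We also remove G-flatness from their one-step resolution theorem, show that normalization is unnecessary there for polytopes of dimension at least two, and determine all polygons whose cones are resolved in one step.

## 1. Introduction

### Setting

Let $M$ be a lattice of rank $d$ and $C\subset M_{\mathbb R}$ a pointed, full-dimensional rational cone. Put $S=C\cap M$ and let $H$ be its Hilbert basis. Let $X_C=\operatorname{Spec}\Bbbk[S]$, where $\Bbbk$ is algebraically closed of characteristic $p\ge0$. Write $\mathbb F_0=\mathbb Q$.

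A *$p$-basis* is a set $B$ of $d$ elements of $S$ forming a basis of $M\otimes\mathbb F_p$. Write $s(B)$ for its sum, and put
$$\mathcal N_p=\operatorname{conv}\{s(B): B\text{ a $p$-basis}\}+C .$$
Let $\Sigma_p$ be the normal fan of $\mathcal N_p$.

We use the following known description ([GS], [GT, Propositions 32 and 60], [DJN, Theorem 1.9]). The Nash blowup of $X_C$ is the blowup of the ideal generated by the monomials $\chi^{s(B)}$. By multilinearity of the determinant, restricting to $B\subset H$ gives the same ideal. The blowup is covered by the charts $\operatorname{Spec}\Bbbk[S_B]$, where $s(B)$ is a vertex of $\mathcal N_p$ and $S_B$ is generated by $S$ and all differences $s(B')-s(B)$ with $B'$ a $p$-basis. Its normalization $\operatorname{NB}(X_C)$ has fan $\Sigma_p$.

Call a prime $p$ *bad* if $\mathcal N_p\neq\mathcal N_0$. Call $C$ *characteristic-free* if no prime is bad.

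The *sail* $\Gamma$ of $C$ is the union of the compact faces of $\operatorname{conv}(S\setminus\{0\})$. A compact facet $F$ has an equation $n_F=q_F$, where $n_F$ is a primitive integral linear form and $q_F\ge1$.

For a full-dimensional lattice polytope $P\subset\mathbb R^n$, let $\omega_P\subset\mathbb R^{n+1}$ be the cone over $P\times\{1\}$. The *vertex cone* at a vertex $v$ is $T_v=\mathbb R_{\ge0}(P-v)$.

### Previous results

Two-dimensional cones are characteristic-free, but bad primes exist in higher dimension [DJN]. The case of 2-generic determinantal varieties is treated in [DDR]. The strongest general results I know are those of [CDLL]:

1. $C$ is characteristic-free if it is *G-stable*. This means that (i) $H=\Gamma\cap M$, and (ii) for every $A\subset H$, the Hilbert basis of $\operatorname{cone}(A)$ is $H\cap\operatorname{cone}(A)$.
2. If $P$ is smooth and *G-flat*, then $\omega_P$ is characteristic-free and $\operatorname{NB}(X_{\omega_P})$ is smooth. G-flat means that the Hilbert basis of $\omega_P$ lies in $P\times\{1\}$.

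Oda's conjecture asserts that smooth polytopes are G-flat. It has recently been proved for $n=3$ (see [CL]), and to my knowledge it is open for $n\ge4$. Toric surfaces resolved by one normalized Nash blowup are classified in [CF].

### New results

A *weight* of $C$ is a real linear form that is positive on $C\setminus\{0\}$. A *cap* of $A\subset S$ is a set
$$A_{w\le t}=\{a\in A:w(a)\le t\},$$
where $w$ is a weight and $t\in\mathbb R$. Call $A$ *tight* if $M/\mathbb ZK$ is torsion-free for every cap $K$ of $A$.

**Theorem A (all dimensions).**

1. A prime $p$ is bad if and only if $M/\mathbb ZK$ has $p$-torsion for some cap $K$ of $H$.
2. $C$ is characteristic-free if and only if $\Gamma\cap M$ is tight. Here $\Gamma\cap M$ may be replaced by any finite set $A$ with $\Gamma\cap M\subset A\subset S$.

**Theorem B (dimension three).** Let $d=3$ and $\delta=|H\setminus\Gamma|$.

1. $C$ is characteristic-free $\iff$ $H\subset\Gamma$ $\iff$ $q_F=1$ for all compact facets $F$.
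2. Every prime dividing some $q_F$ is bad. Every bad prime is at most $\delta+1$, and this bound is sharp.
3. If $p\mid q_F$ and $q_F\ge3$, then $\Sigma_p\ne\Sigma_0$.
4. If $X_C$ is Gorenstein, then $C$ is characteristic-free, with exactly one exception: $xyz=t^2$, whose only bad prime is $2$.

Thus in dimension three, condition (ii) of G-stability is superfluous and condition (i) is necessary. Criteria for $H\subset\Gamma$ go back to Moussafir [Mo] and German [Ge], and I claim no novelty for the second equivalence in B(1).

**Theorem C (cones over polytopes).** For any lattice polytope $P$, the cone $\omega_P$ is characteristic-free if and only if all vertex cones of $P$ are characteristic-free.

No normality or very ampleness is assumed. In particular, $\omega_P$ is characteristic-free for every smooth $P$. Together with Theorem B, this gives an explicit answer for all three-dimensional polytopes.

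Recall that $P$ is *very ample* if $P-v$ contains the Hilbert basis of $T_v$ for every vertex $v$. Call an edge of a lattice polygon *thin* if it has lattice length one and the adjacent parallel lattice line contains exactly one lattice point of the polygon.

**Theorem D (resolution, in every characteristic).** Let $X=X_{\omega_P}$, and let $(Y,L)$ be the polarized toric variety of $P$.

1. If $P$ is smooth, then $\operatorname{NB}(X)$ is smooth. If moreover $n\ge2$, the Nash blowup of $X$ is smooth without normalization.
2. Suppose that either
   - $P$ is a polygon without thin edges, or
   - all edges of $P$ have lattice length at least two, and $P$ is very ample or has characteristic-free vertex cones.

   Then for all $m\ge1$, $\operatorname{NB}^m(X)$ is the total space of the pullback of $L^{-1}$ to $\operatorname{NB}^m(Y)$. In the polygon case, iterated normalized Nash blowups resolve $X$.
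3. Let $P$ be a polygon. Then $\operatorname{NB}(X)$ is smooth if and only if either $P$ is unimodularly equivalent to $\operatorname{conv}(0,ke_1,e_2)$ for some $k\ge1$, or $P$ has no thin edge and $\operatorname{NB}(Y)$ is smooth.

The last condition is made explicit by [CF]. The general resolution problem for normalized Nash blowups in dimension three (see [CDLL2]) is not settled here.

## 2. Greedy bases and sails

A weight is *generic* if it is injective on $M$. Generic weights are dense. Every cap of a finite set is a cap for a generic weight: increase $t$ slightly and perturb $w$. The words "lighter" and "heavier" refer to the value of $w$.

For generic $w$, define $B_p(w)=\{h_1,\dots,h_d\}$ by taking $h_i$ to be the lightest element of $S$ outside the span of $h_1,\dots,h_{i-1}$ in $M\otimes\mathbb F_p$. Then $w(h_1)<\dots<w(h_d)$. This is the matroid greedy algorithm. It was used for logarithmic Jacobian ideals in characteristic zero in [CG] and [GT].

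**Lemma 1.** Let $w$ be generic.

(a) $B_p(w)\subset H$, and $B_p(w)$ is the unique $p$-basis minimizing $w(s(B))$. Hence two generic weights lie in the same maximal cone of $\Sigma_p$ exactly when their greedy $p$-bases coincide.

(b) Let $B_0(w)=\{h_1,\dots,h_d\}$. If $y=\sum y_ih_i\in S$ and $y_i\ne0$, then $w(y)\ge w(h_i)$.

(c) The simplex $\operatorname{conv}(\{0\}\cup B_0(w))$ is *empty*: its only lattice points are its vertices.

(d) A prime $p$ is bad if and only if $p\mid\det B_0(w')$ for some generic $w'$. If $p$ is not bad, then $B_p(w)=B_0(w)$.

*Proof.* (a) If $h_i=a+b$ with $a,b\in S\setminus\{0\}$, then one summand lies outside the preceding span and is lighter than $h_i$. This is impossible, so $h_i\in H$.

Let $b_1,\dots,b_d$ be any $p$-basis, in increasing order of weight. One of $b_1,\dots,b_i$ is outside the span of $h_1,\dots,h_{i-1}$, so $w(h_i)\le w(b_i)$. This gives minimality, and genericity gives uniqueness.

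(b) Such a $y$ is outside the span of $h_1,\dots,h_{i-1}$.

(c) Let $y\neq0$ be a lattice point of the simplex, and let $i$ be the largest index with $y_i\ne0$. Then $w(y)\le w(h_i)$, so $y=h_i$ by (b) and genericity.

(d) Every $p$-basis is a $0$-basis. The polyhedra agree exactly when every generic weight $w'$ has the same minimum on both. By uniqueness in (a), the minima agree exactly when $B_0(w')$ is a $p$-basis, and then $B_0(w')=B_p(w')$. ∎

We repeatedly use the classical fact that an empty lattice triangle is unimodular in its plane. For instance, with (c) and (d) it shows that two-dimensional cones are characteristic-free.

**Lemma 2.**

(a) The cones over the compact facets cover $C$.

(b) If $y\in\Gamma$ and $y=\sum a_ib_i$, with $a_i\ge0$ and $b_i\in S\setminus\{0\}$, then $\sum a_i\le1$. In particular $\Gamma\cap M\subset H$.

(c) If $v$ is a vertex of a lattice polytope $P$, the sail of $T_v$ lies in $P-v$.

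*Proof.* (a) The inner normal of a noncompact facet vanishes on a ray of $C$, so its minimum on $S\setminus\{0\}$ is zero. Hence $\operatorname{conv}(S\setminus\{0\})$ is cut out of $C$ by the inequalities $n_F\ge q_F$ of the compact facets. Each ray from $0$ in $C$ therefore enters it through a compact facet.

(b) Some weight $u$ attains its minimum on $\operatorname{conv}(S\setminus\{0\})$ at $y$. Then $u(y)=\sum a_iu(b_i)\ge u(y)\sum a_i$.

(c) Apply (b) to the primitive ray generators of $T_v$. These generators and $0$ lie in $P-v$. ∎

These lemmas already recover the G-stable theorem. Suppose $C$ is G-stable and $B=B_0(w)$ is not a lattice basis. Then $\operatorname{cone}(B)$ has a Hilbert basis element $y\notin B$. G-stability gives $y\in\Gamma$, and Lemma 2(b) contradicts Lemma 1(c).

## 3. Proofs of Theorems A and C

*Proof of Theorem A(1).* Let $K=H_{w\le t}$ with $w$ generic. Let $h_1,\dots,h_k$ be the elements of $B_0(w)$ in $K$, and let $V$ be their real span. Then $K\subset V$. The torsion subgroup of $M/\mathbb ZK$ is therefore a quotient of $(M\cap V)/\sum_{i\le k}\mathbb Zh_i$, which embeds in $M/\mathbb ZB_0(w)$. So $p$-torsion forces $p\mid\det B_0(w)$, and $p$ is bad.

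Conversely, suppose no cap gives $p$-torsion. Then every cap of $H$ has the same rank over $\mathbb Q$ and over $\mathbb F_p$. The greedy basis consists of the elements at which the rank of $H_{w\le t}$ jumps as $t$ increases. Hence $B_p(w)=B_0(w)$ for all generic $w$, and $p$ is not bad. ∎

The next lemma is the main step. It shows that Hilbert basis elements off the sail can be ignored.

**Lemma 3.** Suppose some finite set $A$ with $\Gamma\cap M\subset A\subset S$ is tight. Then for every generic $w$ and every $x\in S$,
$$x\in\mathbb Z\,(\Gamma\cap M)_{w\le w(x)} .$$

*Proof.* We use induction on $d$. The cases $d=1$ and $x=0$ are clear. Otherwise choose a compact facet $F$ with $x\in\mathbb R_{\ge0}F$.

The nonzero elements of the cap $A_{n_F\le q_F}$ are the points of $F\cap M$. They span $M_{\mathbb R}$, so by tightness they generate $M$. Since $n_F$ is primitive, $q_F=1$.

Let $v$ be the vertex of $F$ minimizing $w$, and put
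$$M'=M\cap\ker n_F,\qquad C'=\mathbb R_{\ge0}(F-v),\qquad A'=(F\cap M)-v .$$
Then $M=\mathbb Zv\oplus M'$, and $w$ restricts to a generic weight of $C'$. By Lemma 2(c), $A'$ contains the lattice points of the sail of $C'$.

We claim that $A'$ is tight in $M'$. Let $u$ be a weight of $C'$, extended linearly by $u(v)=0$, and let $t\ge0$. Nonzero elements of $A$ outside $F$ have $n_F\ge2$. So for small $\varepsilon>0$, the nonzero elements of the cap $A_{n_F+\varepsilon u\le1+\varepsilon t}$ are exactly the points of $v+A'_{u\le t}$. They generate $\mathbb Zv\oplus\mathbb ZA'_{u\le t}$. Tightness of $A$ now shows that $M'/\mathbb ZA'_{u\le t}$ is torsion-free, proving the claim.

Put $k=n_F(x)\ge1$. Then $x-kv\in C'\cap M'$. By induction, $x-kv$ is an integer combination of vectors $a-v$ with $a\in F\cap M$ and $w(a-v)\le w(x-kv)$. Each such $a$ satisfies
$$w(a)\le w(x)-(k-1)w(v)\le w(x).$$
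Also $w(v)\le w(x)/k\le w(x)$. This proves the lemma. ∎

*Proof of Theorem A(2).* If one finite set between $\Gamma\cap M$ and $S$ is tight, Lemma 3 gives
$$\mathbb Z(\Gamma\cap M)_{w\le t}=\mathbb ZS_{w\le t}$$
for all generic $w$ and all $t$. Hence all such sets are tight. The set $H$ is one of them, and by A(1) it is tight exactly when $C$ is characteristic-free. ∎

**Corollary 4.** If $C$ is characteristic-free, then $B_p(w)\subset\Gamma$ for all $p$ and all generic $w$.

*Proof.* We may take $p=0$. The elements of $S$ strictly lighter than $h_i$ do not span $h_i$. By Lemma 3, $h_i$ must itself lie on $\Gamma$. ∎

*Proof of Theorem C.* The sail of $\omega_P$ is $P\times\{1\}$. For a vertex $v$, put $A_v=(P\cap\mathbb Z^n)-v$. The weights of $\omega_P$ are the forms $(x,k)\mapsto w(x)+ck$ with $c>-\min_Pw$; we denote them by $(w,c)$.

Since caps may be defined by generic weights, the nonempty caps of $(P\cap\mathbb Z^n)\times\{1\}$ are exactly the sets
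$$(v+K)\times\{1\},$$
where $v$ is a vertex and $K$ is a nonempty cap of $A_v\subset T_v$. Such a $K$ contains $0$, so this set generates $\mathbb Z(v,1)\oplus(\mathbb ZK\times\{0\})$. The quotient of $\mathbb Z^{n+1}$ by this group is $\mathbb Z^n/\mathbb ZK$.

By Theorem A(2), $\omega_P$ is therefore characteristic-free if and only if every $A_v$ is tight. By Lemma 2(c) and Theorem A(2) again, $A_v$ is tight if and only if $T_v$ is characteristic-free. ∎

## 4. Dimension three

**Lemma 5.** Let $d=3$.

(a) If $B=B_0(w)$ and $q=|\det B|$, then the open parallelepiped spanned by $B$ contains $q-1$ lattice points. All of them lie in $H\setminus\Gamma$.

(b) If $w$ is generic and close to $n_F$, then $B_0(w)\subset F$ and $|\det B_0(w)|=q_F$.

*Proof.* (a) Write $B=\{h_1,h_2,h_3\}$ in greedy order, put $w_i=w(h_i)$, and use coordinates with respect to $B$. By Lemma 1(c), each pair $h_i,h_j$ is a basis of the lattice in its plane. So a lattice point with one integral coordinate has three integral coordinates. The $q-1$ nonzero classes of $M/\mathbb ZB$ are therefore represented in the open parallelepiped.

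Let $x$ be such a point. Then $x'=h_1+h_2+h_3-x$ is one as well, so $w(x')\ge w_3$ by Lemma 1(b). Hence
$$w(x)\le w_1+w_2<w_1+w_3 .$$
If $x$ were a sum of two nonzero elements of $S$, one would have nonzero third coordinate, giving $w(x)\ge w_3+w_1$. Thus $x\in H$. By Lemma 1(c), its coordinates sum to more than $1$. So $x\notin\Gamma$ by Lemma 2(b).

(b) The points of $F\cap M$ span $M_{\mathbb R}$ and are lighter than all other elements of $H$. Hence $B_0(w)\subset F$. Its convex hull is an empty triangle, hence unimodular in the plane $n_F=q_F$. Its determinant is therefore $\pm q_F$. ∎

*Proof of Theorem B(1) and (2).* Both assertions about primes in (2) follow from Lemmas 5 and 1(d). Example 7 shows sharpness.

In particular, $H\subset\Gamma$ implies that $C$ is characteristic-free, which implies that all $q_F=1$. If all $q_F=1$, triangulate each $F$ into empty triangles. The resulting cones are unimodular and cover $C$, so $\Gamma\cap M$ generates $S$. Hence $H\subset\Gamma$. ∎

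*Proof of Theorem B(4).* The Gorenstein condition gives $r\in M$ with $\nu(r)=1$ for every primitive inner facet normal $\nu$ of $C$. Every interior lattice point of $C$ lies in $r+S$. So $r$ is the only possible interior element of $H$, and Lemma 5(a) gives $|\det B_0(w)|\le2$ for all generic $w$.

Suppose $C$ is not characteristic-free. By (1) and Lemma 5, there are a facet $F$ with $q_F=2$ and a greedy basis $\{h_1,h_2,h_3\}\subset F$ with $2r=h_1+h_2+h_3$. For every $\nu$, the numbers $\nu(h_i)$ are nonnegative integers with sum $2$.

Since $n_F(r-h_i)=1<q_F$, we have $r-h_i\notin C$. So some $\nu$ has $\nu(h_i)=2$ and vanishes on the other two basis elements. As this holds for each $i$, we get $C=\operatorname{cone}(h_1,h_2,h_3)$. Thus $H=\{h_1,h_2,h_3,r\}$ and $X_C$ is $xyz=t^2$. This is the case $m=2$ of Example 7, whose only bad prime is $2$. ∎

For B(3) we need a fact about pyramids with no lattice points between base and apex. Such pyramids were classified by Karpenkov [Ka]; a direct argument suffices here.

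**Lemma 6.** Let $d=3$ and $q=q_F\ge3$. There are an affine function $f$ on $F$ and noncollinear points $v,a,b\in F\cap M$ such that
$$f(v)<f(a)=f(b)<f(g)$$
for all other $g\in F\cap M$.

*Proof.* Extend any affine lattice coordinates on the plane of $F$ to $M$, so that $F\subset\mathbb R^2\times\{0\}$ and the apex of $C$ is $(z,q)$, with $z\in\mathbb Z^2$. The pyramid over $F$ with this apex has no lattice point at heights $1,\dots,q-1$. Its section at height $1$ is $z/q+(1-1/q)F$. This has two consequences, valid in any such coordinates.

- **$F$ does not contain $[0,1]^2$.** Otherwise the section contains $\lceil z/q\rceil$.
- **$F$ does not contain the diamond $|x|+|y|\le1$.** Otherwise the $\ell^1$-distance from $z/q$ to $\mathbb Z^2$ exceeds $1-1/q$. This distance is a multiple of $1/q$, so both coordinates of $z/q$ lie in $\frac12+\mathbb Z$. Then $(2z/q,2)$ is a lattice point strictly between the centre of the diamond and the apex.

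Now choose coordinates in which $F\subset\{y\ge0\}$ has an edge from $(0,0)$ to $(k,0)$. Triangulating $F$ shows that it has a lattice point on $y=1$. By the first consequence this point is unique, and after a shear it is $(0,1)$.

Thus $|x|<1$ on $F\cap\{y=1\}$. By convexity, every lattice point of $F$ with $y\ge1$ satisfies
$$|x|<y,\qquad\text{hence}\qquad x+y\ge1. \tag{$*$}$$
If $(-1,2)\notin F$, then $f=x+y$ works, with $v=(0,0)$, $a=(1,0)$ and $b=(0,1)$.

The same argument applies to the image of $F$ under the involution $(x,y)\mapsto(k-x-ky,y)$. We may therefore assume that $F$ contains both $(-1,2)$ and $(1-k,2)$. Then $k\le2$ by $(*)$.

If $k=1$, then $F$ contains $(0,1)\pm(0,1)$ and $(0,1)\pm(-1,1)$. These points span a diamond in suitable lattice coordinates, a contradiction.

If $k=2$, then $(*)$ for $F$ and its image gives $x+y=1$ for all lattice points with $y\ge1$. The lattice points of $F$ are thus $(0,0)$, $(2,0)$ and $(1-j,j)$ for $0\le j\le m$, where $m\ge2$. Take
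$$f=-y-(m-1)(x+y-1),$$
with $v=(1-m,m)$, $a=(2-m,m-1)$ and $b=(2,0)$. ∎

*Proof of Theorem B(3).* Extend $f$ to a linear form on $M_{\mathbb R}$, and fix a small $\varepsilon>0$. For generic $w$ near $n_F+\varepsilon f$, the three lightest elements of $H$ are $v,a,b$. The point $v$ comes first, and both orders of $a,b$ occur. In either case $B_0(w)=\{v,a,b\}$, with determinant $\pm q_F$.

These three vectors are dependent modulo $p$, while any two are independent modulo $p$ by Lemma 1(c). So $B_p(w)$ contains the lighter of $a,b$ and omits the other. Two generic weights in the same maximal cone of $\Sigma_0$ thus lie in different maximal cones of $\Sigma_p$. ∎

### Sharpness

**Example 7 (any finite set of bad primes occurs).** For $m\ge2$, let $C_m$ be generated by $a=(0,0,1)$, $u=(1,m,0)$ and $b_0=(1,0,1)$. Put $b_j=(1,j,1)$.

The determinant of the generators is $\pm m$, and their open parallelepiped contains $b_1,\dots,b_{m-1}$. The form $y+mz$ equals $m$ on the generators and $m+j$ on $b_j$. So $H=\{a,u,b_0,\dots,b_{m-1}\}$, the sail is one triangle with $q_F=m$, and $\delta=m-1$.

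The numbers $w(b_j)$ form an arithmetic progression, and $b_m=a+u$. If it decreases, then $B_0(w)=\{a,u,b_{m-1}\}$, a lattice basis. If it increases, then $B_0(w)$ is obtained by deleting the heaviest vector in the relation
$$a+u+(m-1)b_0=mb_1 .$$
That vector is not $b_0$, so $|\det B_0(w)|\in\{1,m\}$. Hence the bad primes are exactly the prime divisors of $m$. For prime $m$, the bound $\delta+1$ is attained.

**Example 8 (B(3) fails for $q_F=2$).** Let $M=\{(x,y,z)\in\mathbb Z^3:x\equiv y\equiv z \bmod 2\}$. Let $C$ be generated by $(\pm2,0,2)$, $(0,\pm2,2)$ and $(\pm3,\pm3,5)$. Put $g_1=(2,0,2)$ and $g_2=(0,2,2)$.

The part of $C$ with $x,y\ge0$ is the union of the unimodular cone on $g_1,g_2,(3,3,5)$ and the index-two cone on $g_1,g_2,(0,0,2)$. So $S$ is generated by the eight ray generators, $(0,0,2)$ and $(\pm1,\pm1,3)$. The sail has a facet $z=2$, with $q_F=2$.

By symmetry it suffices to consider weights $w=z-\alpha x-\beta y$ with $0\le\beta\le\alpha<1$. Comparing the generators shows that $B_0(w)$ and $B_2(w)$ both contain $g_1,g_2$. The remaining element is:

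| | $p=0$ | $p=2$ |
|---|---|---|
| $\alpha+\beta<1$ | $(0,0,2)$ | $(1,1,3)$ |
| $\alpha+\beta>1$ | $(3,3,5)$ | $(3,3,5)$ |

Thus $\Sigma_2=\Sigma_0$, although $\mathcal N_2\ne\mathcal N_0$.

**Example 9 (dimension four).** For $d=4$, the condition $H\subset\Gamma$ is neither sufficient nor necessary for being characteristic-free.

First take $P=2\operatorname{conv}(0,a,u,b_0)$, with the vectors of Example 7. Twice a three-dimensional lattice polytope is G-flat [CLS, Theorem 2.2.12], so $H\subset\Gamma$ for $\omega_P$. But $C_m$ is a vertex cone, so $\omega_P$ is not characteristic-free by Theorem C.

Next take the convex hull $P$ of
$$\{(0,0),(1,0),(0,1)\}\times\{0,1\}\quad\text{and}\quad\{(1,1)\}\times\{4,5\},$$
a standard type of non-normal polytope (cf. [BG]). The point $(1,1,3)\in2P$ is not a sum of two lattice points of $P$, so $P$ is not G-flat.

Each vertex cone is generated by a lattice basis $x,y,z$, with $z$ vertical, and a vector $g=x+y\pm4z$. With the plus sign it is unimodular. With the minus sign it has four extremal rays and is the union of the unimodular cones on $x,g,z$ and $y,g,z$. In both cases the Hilbert basis consists of primitive ray generators, which lie on the sail. By Theorems B and C, $\omega_P$ is characteristic-free.

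## 5. Proof of Theorem D

**Lemma 10.** Suppose $P$ is very ample or has characteristic-free vertex cones. Let $(w,c)$ be a generic weight of $\omega_P$, let $v$ minimize $w$ on $P$, and let $u_1,\dots,u_n$ be the greedy $p$-basis of $T_v$ for $w$. Then
$$B_p(w,c)=\{(v,1),(v+u_1,1),\dots,(v+u_n,1)\}.$$

*Proof.* We have $u_i\in P-v$. In the very ample case this follows from Lemma 1(a). In the other case it follows from Corollary 4 and Lemma 2(c).

Translate so that $v=0$, and hence $c>0$. A nonzero lattice point $(x,k)$ of $\omega_P$ has $x\in T_v$ and weight at least $w(x)+c$. So the first greedy element is $(0,1)$. After that choice, independence depends only on $x$. The next choices are therefore $(u_1,1),\dots,(u_n,1)$. ∎

The lemma applies to all smooth polytopes and all polygons.

*Proof of D(1).* If $P$ is a unimodular simplex, then $X$ is smooth. Assume it is not.

Consider a chart given by a greedy basis $B$. By Lemma 10, we may choose coordinates with $v=0$, $T_v=\mathbb R^n_{\ge0}$ and
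$$B=\{(0,1),(e_1,1),\dots,(e_n,1)\}.$$
Every generic form with positive coefficients is a weight with greedy basis $B$, so it is nonnegative on $S_B$. Hence $S_B\subset\mathbb N^{n+1}$. Also $(0,1)\in S_B$.

If $n=1$, the basis $\{(1,1),(2,1)\}$ gives $(2,0)\in S_B$. The saturation of $S_B$ is then $\mathbb N^2$.

Let $n\ge2$ and fix $i$. As in [CDLL], we claim that $e_i+e_j\in P$ for some $j\ne i$. Let $ae_i$ be the other endpoint of the edge in direction $e_i$. By smoothness, the other edge at $ae_i$ of the face $P\cap\operatorname{span}(e_i,e_j)$ passes through a lattice point $e_j+b_je_i$, with $b_j\ge0$. If some $b_j\ge1$, the claim follows by convexity.

Otherwise the vertex cone at $ae_i$ is generated by $-e_i$ and the vectors $e_j-ae_i$. Then $x_i+a\sum_{j\ne i}x_j\le a$ on $P$, so $P$ is the simplex with vertices $0$, $ae_i$ and $e_j$ for $j\ne i$. Smoothness at $e_j$ forces $a=1$, which we excluded. This proves the claim.

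Replacing $(e_j,1)$ in $B$ by $(e_i+e_j,1)$ gives a lattice basis, hence a $p$-basis for every $p$. Thus $(e_i,0)\in S_B$ for each $i$, and $S_B=\mathbb N^{n+1}$. ∎

*Proof of D(2).* The maximal cones $\tau$ of the fan of $\operatorname{NB}(Y)$ are indexed by the pairs $(v,\{u_1,\dots,u_n\})$ of Lemma 10. The total space of the pullback of $L^{-1}$ has maximal cones
$$\{(w,c):w\in\tau,\ c\ge-w(v)\}.$$
By Lemmas 10 and 1(a), this fan equals $\Sigma_p$ provided that $B_p(w,c)$ determines $v$.

Suppose some greedy basis $B$ occurs with two different vertices. The interior of its cone in $\Sigma_p$ is open and convex, so it contains a weight whose minimum face on $P$ is an edge $E$. Perturb this weight generically towards either endpoint of $E$. The first two greedy elements come from that endpoint and its lattice neighbour on $E$. Since $B$ cannot contain three collinear points, $E$ has length one. This is impossible in the second case of the statement.

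If $P$ is a polygon, the third greedy element comes from the lightest lattice point of $P$ on the lattice line adjacent to $E$. The two perturbations select opposite ends of this row of points. Both give $B$, so the row is a single point and $E$ is thin. This is again impossible.

This proves the assertion for $m=1$. The normalized Nash blowup is local and commutes with taking the product with $\mathbb A^1$, so the assertion follows for all $m$. Finally, iterated normalized Nash blowups resolve normal toric surfaces in every characteristic ([GS], [DJN, Theorem 2.5]). They therefore resolve $X$ in the polygon case. ∎

*Proof of D(3).* If $P=\operatorname{conv}(0,ke_1,e_2)$, then $X=X_{\omega_{[0,k]}}\times\mathbb A^1$ and D(1) applies. These triangles also appear in [CDLL]. If $P$ has no thin edge, D(2) applies.

It remains to show that $\operatorname{NB}(X)$ is singular when $P$ has a thin edge and is not such a triangle. By Theorem C we may take $p=0$.

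Choose coordinates in which the thin edge joins $(-1,0)$ to $(0,-1)$ and the lattice point on the adjacent line is $(0,0)$. Let $B$ consist of these three points, lifted to height one. By Lemma 10, $B$ is the greedy basis of every generic weight $(w,c)$ with $w$ near $x+y$. Let $D=\operatorname{cone}(S_B)$. We show that $D$ has at least four extremal rays.

Every other lattice point $(a,b)$ of $P$ has $a+b\ge1$. If $a\le-1$, the segment from $(-1,0)$ to $(a,b)$ meets $x+y=0$ at a point with $x\le-1$. This would put $(-1,1)$ in $P$, contrary to thinness. So $a\ge0$, and similarly $b\ge0$.

These points do not all lie on one coordinate axis, since $P$ is not one of the excluded triangles. Hence either some point has $a,b>0$, or there are points on both positive axes.

If $a>0$, exchanging $(-1,0,1)$ for $(a,b,1)$ gives $(a+1,b,0)\in D$. If $b>0$, we similarly get $(a,b+1,0)\in D$. In either case above, $D$ contains two independent vectors of height zero. The height is nonnegative on $D$, so $D$ has two extremal rays of height zero.

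Finally, $D^\vee\subset\omega_P^\vee$ contains the forms $(w,-\min_Pw)$ for all $w$ near $x+y$. These fill open subsets of the two facets of $\omega_P^\vee$ dual to $(-1,0,1)$ and $(0,-1,1)$. Those two vectors therefore also span extremal rays of $D$. So $D$ is not simplicial, and the corresponding chart of $\operatorname{NB}(X)$ is singular. ∎
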